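\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\grad}{\nabla_{\mathbb{S}^2}}
\newcommand{\lap}{\Delta_{\mathbb{S}^2}}
\newcommand{\dv}{\operatorname{div}_{\mathbb{S}^2}}
\newcommand{\Lip}{W^{1,\infty}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}

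\begin{document}

\title[Stability of 3D Muskat bubbles: a short proof]
{A Short Proof of the Nonlinear Stability of 3D Muskat Bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under gravity and surface tension, a spherical bubble of one fluid inside
another translates rigidly through a three-dimensional porous medium. Gancedo,
Garc\'ia-Ju\'arez, Haziot, Patel and Strain proved that this motion is
asymptotically stable under small Lipschitz perturbations, however strong
gravity is. We give a short, self-contained proof of their theorem. The
velocity is written as a quaternionic Cauchy integral, and all the nonlinear
estimates follow from one bound for complex interfaces. Gravity is handled by
a Neumann series that converges for all values of the parameters. The argument
needs no Littlewood--Paley theory, no multilinear singular integrals and no
diagonalization of the linearized operator.
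\end{abstract}

\setcounter{tocdepth}{2}
\maketitle
\tableofcontents

\section{Introduction}

The Muskat problem describes two immiscible, incompressible fluids in a porous
medium. Their velocity $u$ and pressure $p$ obey Darcy's law,
\[
\frac{\mu}{\kappa}u=-\nabla p-g\rho e_3,\qquad \nabla\cdot u=0,
\]
with viscosity $\mu$, permeability $\kappa$ and gravity $g$ all constant. We
consider a bubble in $\R^3$: the density $\rho$ equals $\rho^{\rm in}$ inside
a closed surface and $\rho^{\rm out}$ outside it, and $u$ vanishes at
infinity. The surface moves with the common normal velocity of the fluids.
Across it the pressure jumps by $p^{\rm in}-p^{\rm out}=\sigma K$, where
$\sigma>0$ and $K$ is the mean curvature, equal to $1$ on the unit sphere.

A sphere moving vertically at the right speed is an exact solution. Its
stability is delicate, because the heavier fluid is on top along part of the
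interface.

\subsection{State of the art}

For the local theory with surface tension we refer to \cite{ES97,Nguyen20},
and for the stability of spheres without gravity to \cite{PS16}. The Lipschitz
norm is critical for the scaling of the problem. For two-dimensional graphs,
Chen, Hu and Nguyen \cite{CHN26} treat critical data in time-weighted H\"older
spaces.

In the plane, nearly circular bubbles were studied in \cite{CP93,YT11}.
Gancedo, Garc\'ia-Ju\'arez, Patel and Strain proved the stability of the
gravity-driven circle in \cite{GGPS23}, using the triangular form of the
linearized operator, and reached critical Wiener spaces in \cite{GGPS25}.
Non-circular traveling bubbles for small surface tension were recently found
in \cite{BGG26}.

In three dimensions, stability is due to Gancedo, Garc\'ia-Ju\'arez, Haziot,
Patel and Strain \cite{GGHPS26}. Their proof develops Littlewood--Paley kernel
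bounds on the sphere and diagonalizes the linearized operator with infinite
triangular matrices. It then expands the nonlinearity in multilinear singular
integrals, which are estimated at every order. We know of no other proof.

This paper proves the same theorem without using any result of
\cite{GGHPS26}. We do take from that work the formulation, the function space
and two observations: linearized gravity lowers the degree of a spherical
harmonic, and the vorticity has a divergence form, called the null structure
in \cite[Remark~6.5]{GGHPS26}. The simplification comes from four changes.

\begin{enumerate}
\item \emph{The kernel is never expanded.} The velocity is a Cauchy integral
over the interface. Cauchy's theorem then supplies the cancellation for a
H\"older bound whose constant involves only the Lipschitz norm of the surface.
It also reduces the linearization to two identities for harmonic polynomials.
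\item \emph{Only one nonlinear bound is proved.} It holds for complex
interfaces, so Cauchy's inequalities yield both the quadratic estimate and the
difference estimate.
\item \emph{Gravity is a perturbation, whatever its size.} Since it lowers the
degree, the $n$th term of its Duhamel series has norm at most
$C^n/(n!)^{1-\alpha}$.
\item \emph{A positive kernel gives the smoothing estimates.} This replaces
all dyadic decompositions.
\end{enumerate}

The tools themselves are classical. The quaternionic Cauchy formula goes back
to Moisil, Teodorescu and Fueter (see \cite{Mitrea94}), and Wu \cite{Wu99}
applied it to three-dimensional water waves. Lemma~\ref{lem:holder} is a
version of the Plemelj--Privalov theorem, known for real surfaces from
\cite{Iftimie65,MMV16}. Complexifying the interface is familiar from the
Cauchy integral on Lipschitz curves \cite{Calderon77,CMM82}, and Koch and Lamm
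\cite{KL12} use analytic maps between critical spaces for geometric flows with
Lipschitz data. The positive kernel is Fej\'er's \cite{Fejer09}; see
\cite{AP74} for the approach by generating functions and
\cite{BC73,Trebels73} for the passage from Ces\`aro means to multipliers. The
splitting in Lemma~\ref{lem:duhamel} is standard in Schauder theory
\cite{Lunardi95}. What we need from these sources is proved below.

\subsection{Outline of the paper}

The rest of this section states the equation and the theorem.
Section~\ref{sec:analysis} contains a multiplier bound and the basic
properties of the Cauchy integral. The linearized operator is derived in
Section~\ref{sec:lin}, evaluated on spherical harmonics in
Section~\ref{sec:spectral} and estimated in Section~\ref{sec:semigroup}.
Section~\ref{sec:nonlinear} bounds the nonlinear terms, and
Section~\ref{sec:proof} closes the fixed point.

\subsection{The contour equation}

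Set $A_\sigma=\kappa\sigma/\mu$ and
$A_\rho=g\kappa(\rho^{\rm out}-\rho^{\rm in})/\mu$. As in \cite{GGHPS26}, the
interface is parametrized over the unit sphere by
\[
S(x,t)=R\,r(x,t)\,x+c(t),\qquad r=(1+3f)^{1/3},\qquad x\in\Sp,
\]
where $c(0)=0$ and
\[
\dot c=\frac23A_\rho e_3+\frac{A_\sigma}{R^2}\,b(f),\qquad
b(f)=\frac{3}{4\pi}\int_{\Sp}f(y)\,y\,d\sigma(y).
\]
The bubble has volume $\frac{4\pi}{3}R^3$ exactly when $f$ has mean zero. The
vorticity and the Birkhoff--Rott velocity are
\begin{gather*}
\omega=D_{\Sp}S\,[x\wedge\grad\Omega],\qquad
\Omega=A_\sigma K[S]-A_\rho S\cdot e_3,\\
BR(S,\omega)(x)=-\frac1{4\pi}\operatorname{p.v.}\int_{\Sp}
\frac{S(x)-S(y)}{|S(x)-S(y)|^3}\wedge\omega(y)\,d\sigma(y).
\end{gather*}
In the principal value we delete the set $|S(x)-S(y)|<\delta$. Deleting
$|x-y|<\delta$ gives the same limit, since the leading part of the kernel is
odd. The evolution equation is
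\begin{equation}\label{eq:contour}
\partial_tf=\frac{1}{Rr}\big(BR(S,\omega)-\dot c\big)\cdot
\big((1+3f)x-\grad f\big).
\end{equation}

\subsubsection{Scaling}

Put
\begin{equation}\label{eq:ZN}
Z=rx,\qquad N=r^2x-r\grad r,\qquad \beta=A_\rho R^2/A_\sigma.
\end{equation}
We have $K[S]=K[Z]/R$, and constants in $\Omega$ do not affect $\omega$. Hence
\eqref{eq:contour} reads
\begin{equation}\label{eq:F}
\partial_tf=\frac{A_\sigma}{R^3}F(f),\qquad
F(f)=\Big(BR(Z,\omega)-\frac23\beta e_3-b(f)\Big)\cdot N,
\end{equation}
where from now on $K=K[Z]$ and
\begin{equation}\label{eq:omega}
\omega=D_{\Sp}Z\,[x\wedge\grad\Omega],\qquad \Omega=K-\beta Z_3.
\end{equation}

\subsubsection{Main Theorem}

Fix $\alpha\in(0,1)$ and let $\theta=(2+\alpha)/3$. For $\gamma>0$, let
$X_\gamma$ be the Banach space of strongly measurable maps
$f:(0,\infty)\to L^2(\Sp;\R)$ such that every $f(t)$ has mean zero and
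\[
\|f\|_{X_\gamma}=\sup_{t>0}e^{\gamma t}\|f(t)\|_{\Lip}
+\sup_{t>0}t^{\theta}e^{\gamma t}\|f(t)\|_{C^{3,\alpha}}<\infty.
\]
We call $f\in X_\gamma$ a solution with initial datum $f_0$ if, for each
$t>0$, the difference $f(t)-f_0$ is the $L^2$-valued integral over $(0,t)$ of
the right-hand side of \eqref{eq:contour}.

\begin{thm}[{cf.\ \cite[Theorem~1.1]{GGHPS26}}]\label{thm:main}
Let $\alpha\in(0,1)$, $R>0$, $A_\sigma>0$, $A_\rho\in\R$ and
$\gamma=A_\sigma/(2R^3)$. There are $\varepsilon>0$ and $C_*\ge1$, depending
only on $\alpha$ and $|A_\rho|R^2/A_\sigma$, with the following property. If
$f_0\in\Lip(\Sp)$ has mean zero and $\|f_0\|_{\Lip}<\varepsilon$, then
\eqref{eq:contour} has a global solution $f\in X_\gamma$ with initial datum
$f_0$ such that
\begin{equation}\label{eq:mainbound}
\sup_{t>0}e^{\gamma t}\|f(t)\|_{\Lip}
+\sup_{t>0}(2\gamma t)^{\theta}e^{\gamma t}\|f(t)\|_{C^{3,\alpha}}
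\le C_*\|f_0\|_{\Lip}.
\end{equation}
In particular $\|f\|_{X_\gamma}\lesssim\varepsilon$. No other solution in
$X_\gamma$ with this datum satisfies
$\sup_t\|f(t)\|_{\Lip}\le C_*\varepsilon$. The solution is classical for
$t>0$. As $t\to0^+$, it converges to $f_0$ in $C^\eta$ for every
$\eta\in(0,1)$ and weakly-$*$ in $\Lip$.
\end{thm}

\begin{remark}
Uniqueness is obtained in \cite[Proposition~7.1]{GGHPS26} within a small ball
of $X_\gamma$. Here only the Lipschitz part of the norm has to be small. The
mild solutions used there solve the Duhamel form of the equation, which is
equivalent to the integrated form by variation of constants.
\end{remark}

\begin{remark}
By \eqref{eq:mainbound}, $b(f)$ decays exponentially. Thus
$S-\frac23A_\rho te_3$ converges exponentially in $\Lip$ to $Rx+c_\infty$ for
some $c_\infty\in\R^3$.
\end{remark}

\section{Analysis on \texorpdfstring{$\Sp$}{S2}}\label{sec:analysis}

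We measure time in units of $R^3/A_\sigma$. The equation is then
$\partial_tf=F(f)$, we have $\gamma=1/2$, and the left-hand side of
\eqref{eq:mainbound} is $\|f\|_{X_\gamma}$. Implicit constants may depend on
$\alpha$, on $|\beta|$ and on the number of derivatives taken.

The gradient $\grad$ acts on each Cartesian component, and
$\dv v=\sum_j(\grad v_j)_j$. The symbol $\nabla$ is the gradient in $\R^3$,
and $d\sigma$ is area on any surface. We write
$[u]_\alpha=\sup_{x\ne y}|u(x)-u(y)|/|x-y|^\alpha$ and
\[
\|u\|_{C^k}=\sum_{j\le k}\|\grad^ju\|_{L^\infty},\qquad
\|u\|_{C^{k,\alpha}}=\|u\|_{C^k}+[\grad^ku]_\alpha,
\]
with $C^{k,0}=C^k$, $C^{\alpha}=C^{0,\alpha}$ and
$\|u\|_{\Lip}=\|u\|_{L^\infty}+\|\grad u\|_{L^\infty}$. We use the standard
interpolation inequality
\begin{equation}\label{eq:interp}
\|u\|_{C^{k,\eta}}\lesssim
\|u\|_{L^\infty}^{1-\frac{k+\eta}{2+\alpha}}
\|u\|_{C^{2,\alpha}}^{\frac{k+\eta}{2+\alpha}},
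\qquad k\in\{0,1,2\},\quad\eta\in\{0,\alpha\},
\end{equation}
and the embeddings $C^3\subset H^3$ and $H^{1+\alpha}\subset C^\alpha$. We
also recall that, for $0<\eta<\alpha$, the embedding
$C^{3,\alpha}\subset C^{3,\eta}$ is compact, and each function in
$C^{3,\alpha}$ is a limit of polynomials in $C^{3,\eta}$.

\subsection{Spherical harmonics}

Let $\cH_\ell$ be the space of real homogeneous harmonic polynomials of degree
$\ell$, identified with their restrictions to $\Sp$. On it
$-\lap=\ell(\ell+1)$. Let $\Pi_\ell$ be the orthogonal projection onto
$\cH_\ell$, and set
$\|u\|_{H^s}^2=\sum_\ell(1+\ell)^{2s}\|\Pi_\ell u\|_{L^2}^2$.

\begin{lemma}\label{lem:multiplier}
Let $(m_\ell)_{\ell\ge0}$ be a rapidly decreasing sequence and
$d_n=m_n-3m_{n+1}+3m_{n+2}-m_{n+3}$. Then, for every integer $k\ge0$,
\[
\Big\|\sum_{\ell\ge0}m_\ell\Pi_\ell u\Big\|_{C^k}\lesssim
\|u\|_{L^\infty}\sum_{n\ge0}(n+1)^{k+2}|d_n|.
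\]
\end{lemma}

\begin{proof}
Let $T_n=\sum_{\ell\le n}\binom{n-\ell+2}{2}\Pi_\ell$. Then
$\sum_nz^nT_n=(1-z)^{-3}\sum_\ell z^\ell\Pi_\ell$, and consequently
$\sum_\ell m_\ell\Pi_\ell=\sum_nd_nT_n$.

The kernel of $\sum_\ell z^\ell\Pi_\ell$ is the Poisson kernel of the ball,
$(1-z^2)/(4\pi\varrho^{3/2})$, where $\varrho=1-2z\cos\varphi+z^2$ and
$\cos\varphi=x\cdot y$. So $4\pi$ times the kernel of $\sum_nz^nT_n$ is the
product of
\[
\frac{1-z^2}{(1-z)^2\varrho}
=\sum_{n\ge0}\frac{\sin^2((n+1)\varphi/2)}{\sin^2(\varphi/2)}z^n
\quad\text{and}\quad
\frac{1}{(1-z)\varrho^{1/2}}
=\exp\sum_{n\ge1}\frac{1+\cos n\varphi}{n}z^n.
\]
The first identity is the formula for the Fej\'er kernel on the circle, and
the second follows from $\varrho=(1-ze^{i\varphi})(1-ze^{-i\varphi})$. Both
power series have nonnegative coefficients. Hence $T_n$ has a nonnegative
kernel, and its norm on $L^\infty$ is $T_n1=\binom{n+2}{2}$.

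A polynomial $P$ of degree at most $n$ restricts to a trigonometric polynomial
of degree at most $n$ on each great circle. Bernstein's inequality therefore
gives $\|\grad P\|_{L^\infty}\le n\|P\|_{L^\infty}$. The components of
$\grad P$ have degree at most $n+1$, so this can be iterated. Taking $P=T_nu$,
we get $\|T_nu\|_{C^k}\lesssim(n+1)^{k+2}\|u\|_{L^\infty}$, and we sum in $n$.
\end{proof}

\subsection{The Cauchy integral}

We identify $\R^3$ with the imaginary quaternions, so that
$vw=-v\cdot w+v\wedge w$ and $v^{-1}=-v/(v\cdot v)$. For a quaternion $q$, we
write $v\cdot q$ for the scalar product of $v$ with the vector part of $q$.
Complex coefficients are allowed. All products are then extended bilinearly,
$|\cdot|$ is the Hermitian norm, and fractional powers are principal branches.

For a small complex-valued $f$, define $Z$ and $N$ by \eqref{eq:ZN}, and
extend $Z$ to $\R^3$ by $Z(sx)=sZ(x)$, $s\ge0$. The Lipschitz constant of
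$Z-\mathrm{id}$ is $O(\|f\|_{\Lip})$. We can therefore fix an absolute
constant $\varepsilon_0\in(0,1/10)$ such that every $f$ in
\[
\cU=\{f\in C^{3,\alpha}(\Sp;\mathbb C):\ \|f\|_{\Lip}<\varepsilon_0\}
\]
satisfies $|N\cdot N-1|\le\frac12$ and
$|Z(X)-Z(Y)-(X-Y)|\le\frac14|X-Y|$ for $X,Y\in\R^3$. For $W=Z(X)-Z(Y)$ this
gives $\operatorname{Re}(W\cdot W)\ge\frac7{16}|X-Y|^2$. Hence the kernel
$E(W)=W/(4\pi(W\cdot W)^{3/2})$ is holomorphic near $W$ when $X\neq Y$, and
\begin{equation}\label{eq:kernel}
|E(W)|\lesssim|X-Y|^{-2},\qquad|\nabla E(W)|\lesssim|X-Y|^{-3}.
\end{equation}
We also note that, by the triangle inequality,
\begin{equation}\label{eq:radial}
3|x-sy|\ge|x-y|+1-s,\qquad x,y\in\Sp,\quad0\le s\le1.
\end{equation}

Write $\cE(x,y)=E(Z(x)-Z(y))$. For $f\in\cU$ and a quaternion-valued
$h\in C^\alpha(\Sp)$, define
\begin{equation}\label{eq:C}
\cC_f[h](x)=h(x)+\int_{\Sp}\cE(x,y)N(y)\big(h(y)-h(x)\big)\,d\sigma(y).
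\end{equation}
The integrand is $O([h]_\alpha|x-y|^{\alpha-2})$, so the integral converges
absolutely and $\cC_f$ is bounded from $C^\alpha$ to $L^\infty$.

When $f$ is real, $\Gamma=Z(\Sp)$ bounds a star-shaped domain $D$. If
$\partial_1,\partial_2$ are the derivatives along a positive orthonormal basis
of $T_x\Sp$, then $N=\partial_1Z\wedge\partial_2Z$. Thus $N\,d\sigma$ is the
outward vector area element of $\Gamma$.

\begin{lemma}\label{lem:cauchy}
Let $f\in\cU$ be real.
\begin{enumerate}
\item[(a)] If $\phi$ is a harmonic polynomial, then
$\cC_f[\nabla\phi\circ Z]=\nabla\phi\circ Z$. If $\phi$ is harmonic in
$\R^3\setminus\{0\}$ and $\nabla\phi\to0$ at infinity, then
$\cC_f[\nabla\phi\circ Z]=0$.
\item[(b)] If $\omega\in C^\alpha(\Sp;\R^3)$ and $\omega\cdot N=0$, then
$BR(Z,\omega)\cdot N=-N\cdot\cC_f[N^{-1}\omega]$, and this function has mean
zero.
\end{enumerate}
\end{lemma}

\begin{proof}
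Fix $X\in\R^3$, and let $U$ be $1$ or the gradient of a harmonic function. The
field $H(Y)=E(X-Y)$ has zero divergence and curl for $Y\ne X$. Thus
$\sum_j(\partial_{Y_j}H)e_j=0$, and likewise $\sum_je_j\partial_{Y_j}U=0$. It
follows that $\sum_j\partial_{Y_j}(He_jU)=0$, and the divergence theorem gives
Cauchy's theorem:
\begin{equation}\label{eq:cauchythm}
\int_{\partial O}E(X-Y)\,n(Y)\,U(Y)\,d\sigma(Y)=0.
\end{equation}
Here $O$ is any bounded piecewise $C^1$ domain with outer unit normal $n$,
provided that $X\notin\overline O$ and $U$ is smooth near $\overline O$. Note
also that $E(X-Y)n(Y)=1/(4\pi\delta^2)$ on the boundary of the ball
$B_\delta(X)$.

Let $X\in D$. Taking $O=D\setminus\overline{B_\delta(X)}$ and $\delta\to0$, we
find
\begin{equation}\label{eq:formula}
\int_{\Sp}E(X-Z(y))N(y)U(Z(y))\,d\sigma(y)=U(X)
\end{equation}
when $U$ is a polynomial. When $U$ is as in the second part of (a), we take
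$O=B_M(0)\setminus\overline D$ and $M\to\infty$, and the same integral is
zero. By \eqref{eq:formula} with $U=1$, we may subtract $h(x)$ from $h(y)$ in
the next integral and add it back outside. Then \eqref{eq:kernel},
\eqref{eq:radial} and dominated convergence give
\begin{equation}\label{eq:trace}
\cC_f[h](x)=\lim_{s\uparrow1}\int_{\Sp}E(sZ(x)-Z(y))N(y)h(y)\,d\sigma(y),
\end{equation}
and the integrals are bounded uniformly in $s$ and $x$. This proves (a).

For (b), use \eqref{eq:cauchythm} with $U=1$, $X=Z(x)$ and
$O=D\setminus\overline{B_\delta(X)}$. In the limit half of
$\partial B_\delta(X)$ lies in $D$, so
$\operatorname{p.v.}\int\cE(x,y)N(y)\,d\sigma(y)=\frac12$. With
$h=N^{-1}\omega$, we obtain
\[
\operatorname{p.v.}\int_{\Sp}\cE(x,y)\omega(y)\,d\sigma(y)
=\cC_f[h](x)-\tfrac12h(x).
\]
The vector part of the left-hand side is $-BR(Z,\omega)$, and
$h=\omega\wedge N/|N|^2$ is orthogonal to $N$. This gives the identity.

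Finally, the vector part of the integral in \eqref{eq:trace} is $v(sZ(x))$,
where $v(X)=\int E(X-Z(y))\wedge\omega(y)\,d\sigma(y)$. Since $E$ is curl
free, $v$ is divergence free in $D$. Its flux through $s\Gamma$, which is
$s^2\int v(sZ)\cdot N\,d\sigma$, therefore vanishes. Letting $s\uparrow1$
shows that the mean is zero.
\end{proof}

\section{Linearization}\label{sec:lin}

Let $f\in\cU$ be real. The mean curvature of $\Gamma$ is half the divergence
of the unit normal $\nu$, extended to be homogeneous of degree zero. Thus
\begin{equation}\label{eq:K}
K=\frac1{2r}\dv\nu,\qquad\nu=\frac{N}{\sqrt{N\cdot N}}.
\end{equation}
By Lemma~\ref{lem:cauchy}(b), the function $F(f)$ in \eqref{eq:F} is
\begin{equation}\label{eq:FC}
F(f)=-N\cdot\Big(\cC_f[N^{-1}\omega]+\frac23\beta e_3+b(f)\Big).
\end{equation}
It has mean zero, by the same lemma and because $\int N\,d\sigma=0$. For
complex $f\in\cU$, we \emph{define} $F(f)$ by \eqref{eq:FC}, \eqref{eq:K} and
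\eqref{eq:omega}.

\begin{prop}\label{prop:lin}
We have $F(0)=0$. For real $f\in C^{3,\alpha}$ and real $s\to0$, the quotient
$F(sf)/s$ converges pointwise to
\begin{equation}\label{eq:L}
\cL[f]=\frac12\,x\cdot\cC_0\big[\grad(\lap+2)f\big]
+\beta\,x\cdot\cC_0[G_Lf]-\Pi_1f,
\end{equation}
where $G_Lf=x_3\grad f+(e_3\cdot\grad f)x+f(e_3-3x_3x)$.
\end{prop}

\begin{proof}
For real $f\in\cU$, let $\nabla_\Gamma$ be the surface gradient on $\Gamma$.
The triple product formula gives
\[
\omega=\partial_1\Omega\,\partial_2Z-\partial_2\Omega\,\partial_1Z
=(\partial_1Z\wedge\partial_2Z)\wedge\nabla_\Gamma\Omega
=N\,\nabla_\Gamma\Omega.
\]
Hence $N^{-1}\omega=\nabla_\Gamma K-\beta(e_3-\nu_3\nu)$. Apply
Lemma~\ref{lem:cauchy}(a) to $\phi=X_3$ and to the dipole
$\phi=-X_3/(3|X|^3)$. It gives $\cC_f[e_3]=e_3$ and
$\cC_f[r^{-3}(x_3x-\frac13e_3)]=0$. Therefore
\begin{equation}\label{eq:FG}
F(f)=-N\cdot\big(\cC_f[\nabla_\Gamma K-\beta G]+b(f)\big),\qquad
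G=\frac13e_3-\nu_3\nu+\frac{x_3x-\frac13e_3}{1+3f}.
\end{equation}
Both $\nabla_\Gamma K$ and $G$ vanish at $f=0$. So $F(0)=0$, and we do not
need to differentiate the operator $\cC_f$.

Now replace $f$ by $sf$. Then $r=1+sf+O(s^2)$ in $C^{3,\alpha}$ and
$\nu=x-s\grad f+O(s^2)$ in $C^{2,\alpha}$. By \eqref{eq:K},
$K=1-\frac s2(\lap+2)f+O(s^2)$ in $C^{1,\alpha}$. It follows that
\[
s^{-1}\nabla_\Gamma K\to-\tfrac12\grad(\lap+2)f,\qquad
s^{-1}G\to G_Lf\qquad\text{in }C^\alpha.
\]
Dominated convergence in \eqref{eq:C} and the identity $x\cdot b(f)=\Pi_1f$
give \eqref{eq:L}.
\end{proof}

\section{Spectral form of the linearized operator}\label{sec:spectral}

For $p\in\cH_\ell$, set
\begin{equation}\label{eq:AB}
\cA p=a_\ell p,\qquad
a_\ell=\frac{(\ell-1)\ell(\ell+1)(\ell+2)}{2(2\ell+1)}+\delta_{\ell,1},
\qquad\cB p=\frac{\ell-1}{2\ell+1}\,\partial_{X_3}p.
\end{equation}
Thus $\cB$ vanishes on $\cH_0$ and $\cH_1$ and maps $\cH_\ell$ to
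$\cH_{\ell-1}$. On the sphere,
\begin{equation}\label{eq:euler}
\nabla p=\grad p+\ell px,
\end{equation}
so $\|\nabla p\|_{L^2}^2=\ell(2\ell+1)\|p\|_{L^2}^2$ and
$\|\cB p\|_{L^2}\le\ell\|p\|_{L^2}$. Hence $\cA:H^{s+3}\to H^s$ and
$\cB:H^{s+1}\to H^s$ are bounded. The next result recovers the formula of
\cite[Section~4]{GGHPS26}.

\begin{prop}\label{prop:spectral}
For real $f\in C^{3,\alpha}$ we have $\cL[f]=-\cA f+\beta\cB f$.
\end{prop}

\begin{proof}
Both sides are continuous from $C^{3,\alpha/2}$ to $L^2$. It is therefore
enough to take $f=p\in\cH_\ell$. Put
\[
q=\partial_{X_3}p,\qquad w=X_3p-\frac{|X|^2q}{2\ell+1}.
\]
Since $\Delta(X_3p)=2q$ and $\Delta(|X|^2q)=(4\ell+2)q$, we have
$w\in\cH_{\ell+1}$. The Kelvin transforms $p^*=|X|^{-2\ell-1}p$ and
$w^*=|X|^{-2\ell-3}w$ are harmonic in $\R^3\setminus\{0\}$, and their
gradients vanish at infinity. On the sphere,
\[
\nabla p^*=\nabla p-(2\ell+1)px,\qquad
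\nabla w^*=x_3\nabla p+qx+pe_3-(2\ell+3)x_3px-\frac{\nabla q}{2\ell+1}.
\]
Together with \eqref{eq:euler}, this yields
\[
\grad p=\frac{\ell+1}{2\ell+1}\nabla p+\frac{\ell}{2\ell+1}\nabla p^*,
\qquad G_Lp=\frac{\nabla q}{2\ell+1}+\nabla w^*.
\]
By Lemma~\ref{lem:cauchy}(a), $\cC_0$ keeps the first term of each sum and
annihilates the second. Consequently
\[
x\cdot\cC_0[\grad p]=\frac{\ell(\ell+1)}{2\ell+1}p,\qquad
x\cdot\cC_0[G_Lp]=\frac{\ell-1}{2\ell+1}q.
\]
Insert these in \eqref{eq:L} and use $(\lap+2)p=-(\ell-1)(\ell+2)p$.
\end{proof}

\section{Semigroup estimates}\label{sec:semigroup}

All functions in this section are real and have mean zero.

\subsection{Surface tension}

\begin{lemma}\label{lem:smoothing}
For $t>0$ and $1\le k\le4$,
\begin{equation}\label{eq:smoothing}
\|e^{-t\cA}u\|_{C^k}\lesssim e^{-3t/4}t^{\frac{1-k}{3}}\|u\|_{\Lip},\qquad
\|e^{-t\cA}u\|_{C^k}\lesssim e^{-3t/4}t^{\frac{\alpha-k}{3}}\|u\|_{C^\alpha}.
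\end{equation}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:base}
\|e^{-t\cA}u\|_{C^k}\lesssim e^{-3t/4}t^{-k/3}\|u\|_{L^\infty},
\qquad0\le k\le4.
\end{equation}
Apply Lemma~\ref{lem:multiplier} with $m_0=0$ and $m_\ell=e^{-ta_\ell}$ for
$\ell\ge1$. If $t\ge1$, the sum in that lemma is at most
$C\sum_{\ell\ge1}\ell^{k+2}e^{-ta_\ell}\lesssim e^{-t}$, because $a_\ell\ge1$.

Let $t\le1$. For $\ell\ge2$ we have $a_\ell=a(\ell)$, where $a$ is the
rational function in \eqref{eq:AB}. For $s\ge2$ it satisfies $a(s)\ge s^3/4$
and $|a^{(j)}(s)|\lesssim s^{3-j}$, $j\le3$. Hence
\[
|\partial_s^3e^{-ta(s)}|\lesssim t(1+ts^3+t^2s^6)e^{-ts^3/4}
\lesssim te^{-ts^3/8}.
\]
For $n\ge2$, the number $-d_n$ is an average of this derivative over
$[n,n+3]$. The sum in Lemma~\ref{lem:multiplier} is therefore bounded by a
multiple of $1+t\sum_{n\ge2}n^{k+2}e^{-tn^3/8}\lesssim t^{-k/3}$. This proves
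\eqref{eq:base}.

The components of $Vu=x\wedge\grad u$ are the derivatives of $u$ along
rotations. They have mean zero, and $V$ commutes with $e^{-t\cA}$. Since
$\grad v=Vv\wedge x$, we have $\|v\|_{C^k}\lesssim\|Vv\|_{C^{k-1}}$ for $v$ of
mean zero. So \eqref{eq:base} applied to $Vu$ gives the first bound in
\eqref{eq:smoothing}.

For the second, let $\delta=t^{1/3}$ and
$v(x)=\inf_y\big(u(y)+[u]_\alpha\delta^{\alpha-1}|x-y|\big)$. Then $v$ has
Lipschitz constant at most $[u]_\alpha\delta^{\alpha-1}$, and
$0\le u-v\le[u]_\alpha\delta^\alpha$. After subtracting the mean of $v$, we
have $\|v\|_{\Lip}\lesssim[u]_\alpha\delta^{\alpha-1}$ and
$\|u-v\|_{L^\infty}\lesssim[u]_\alpha\delta^\alpha$. Apply the first bound to
$v$ and \eqref{eq:base} to $u-v$.
\end{proof}

Recall that $\gamma=1/2$. Define the space $Y_\gamma$ in the same way as
$X_\gamma$, but with the norm
$\|g\|_{Y_\gamma}=\sup_{t>0}t^\theta e^{\gamma t}\|g(t)\|_{C^\alpha}$, and let
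\[
\cI g(t)=\int_0^te^{-(t-s)\cA}g(s)\,ds.
\]
Since $\theta<1$, the function $\cI g$ is continuous with values in $L^2$.

\begin{lemma}\label{lem:duhamel}
We have $\|e^{-t\cA}f_0\|_{X_\gamma}\lesssim\|f_0\|_{\Lip}$ and
$\|\cI g\|_{X_\gamma}\lesssim\|g\|_{Y_\gamma}$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:smoothing} and
$\|v\|_{C^{3,\alpha}}\lesssim\|v\|_{C^3}^{1-\alpha}\|v\|_{C^4}^\alpha$.

For the second, let $\|g\|_{Y_\gamma}=1$, fix $t$ and put
$w(s)=e^{t/2}e^{-(t-s)\cA}g(s)$. Then $e^{t/2}\cI g(t)=\int_0^tw(s)\,ds$, and
\eqref{eq:smoothing} gives
\[
\|w(s)\|_{C^k}\lesssim e^{-(t-s)/4}(t-s)^{\frac{\alpha-k}{3}}s^{-\theta},
\qquad1\le k\le4.
\]
For $k=1$ the integral of this bound is at most
$\int_0^t(t-s)^{\theta-1}s^{-\theta}ds$, which is finite and independent of
$t$. This controls the Lipschitz norm.

For $s<t/2$ we interpolate between $k=3$ and $k=4$ to get
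$\|w(s)\|_{C^{3,\alpha}}\lesssim t^{-1}s^{-\theta}$. Its integral over
$(0,t/2)$ is $O(t^{-\theta})$. For the remaining part
$v=\int_{t/2}^tw(s)\,ds$ we use $s^{-\theta}\lesssim t^{-\theta}$. The case
$k=3$ gives $\|v\|_{C^3}\lesssim t^{-\theta}$. With $d=|x-x'|$, the cases
$k=3,4$ give
\[
|\grad^3v(x)-\grad^3v(x')|\lesssim t^{-\theta}
\Big(\int_0^{d^3}\xi^{\frac{\alpha-3}{3}}d\xi
+d\int_{d^3}^\infty\xi^{\frac{\alpha-4}{3}}d\xi\Big)
\lesssim t^{-\theta}d^\alpha.\qedhere
\]
\end{proof}

\subsection{Gravity}

\begin{prop}\label{prop:gravity}
The operator $\cB$ is bounded from $X_\gamma$ to $Y_\gamma$. For every
$\beta\in\R$, the operator $I-\beta\cI\cB$ is invertible on $X_\gamma$, and
the norm of its inverse is bounded in terms of $\alpha$ and $|\beta|$.
\end{prop}

\begin{proof}
For $j\ge1$, let $\Pi_{>j}=\sum_{\ell>j}\Pi_\ell$ and $\cB_j=\cB\Pi_{>j}$.
Then $\cB_1=\cB$, each $\cB_ju$ has mean zero, and
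\[
\|\cB_ju\|_{C^\alpha}\lesssim\|\cB_ju\|_{H^{1+\alpha}}
\le\|\Pi_{>j}u\|_{H^{2+\alpha}}\le j^{\alpha-1}\|u\|_{H^3}
\lesssim j^{\alpha-1}\|u\|_{C^{3,\alpha}}.
\]
So $\cB_j$ maps $X_\gamma$ to $Y_\gamma$. By Lemma~\ref{lem:duhamel}, the norm
of $\cI\cB_j$ on $X_\gamma$ is at most $Cj^{\alpha-1}$, with $C=C(\alpha)$.

Since $\cB$ lowers the degree by one, $\Pi_{>j}\cB=\cB_{j+1}$. Since
$\Pi_{>j}$ commutes with $\cI$, it follows that
$\cB_j\cI\cB=\cB_j\Pi_{>j}\cI\cB=\cB_j\cI\cB_{j+1}$. By induction,
\[
(\cI\cB)^n=(\cI\cB_1)(\cI\cB_2)\cdots(\cI\cB_n),\qquad
\|(\cI\cB)^n\|_{X_\gamma\to X_\gamma}\le\frac{C^n}{(n!)^{1-\alpha}}.
\]
Hence the Neumann series $\sum_n\beta^n(\cI\cB)^n$ converges for every
$\beta$.
\end{proof}

\section{Nonlinear Estimates}\label{sec:nonlinear}

\subsection{The Cauchy integral on a complex interface}

For $x\in\Sp$, let $\Sigma_\delta(x)=\{y\in\Sp:|x-y|>\delta\}$. The constants
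in the next lemma are uniform over $\cU$. In particular, they do not involve
any higher norm of $f$.

\begin{lemma}\label{lem:holder}
For $f\in\cU$, $x\in\Sp$, $\delta>0$ and $h\in C^\alpha$,
\begin{equation}\label{eq:cancel}
\Big|\int_{\Sigma_\delta(x)}\cE(x,y)N(y)\,d\sigma(y)\Big|\lesssim1,
\end{equation}
and
\begin{equation}\label{eq:privalov}
\big[\cC_f[h]\big]_\alpha\lesssim[h]_\alpha.
\end{equation}
\end{lemma}

\begin{proof}
Write $\Sigma=\Sigma_\delta(x)$. For \eqref{eq:cancel} we may assume
$\delta<2$, since otherwise $\Sigma$ is empty. Let $f$ be real. Apply
\eqref{eq:cauchythm} with $U=1$ and $X=Z(x)$ to the solid cone
$O=\{sZ(y):y\in\Sigma,\ 0<s<1\}$. The unit normal on its lateral boundary is
the outer conormal $n(y)$ of $\partial\Sigma$ in $\Sp$. We obtain
\begin{equation}\label{eq:cone}
\int_\Sigma\cE(x,y)N(y)\,d\sigma(y)
=-\int_{\partial\Sigma}\int_0^1E\big(Z(x)-Z(sy)\big)\,n(y)\,r(y)^2s\,ds\,|dy|.
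\end{equation}
For complex $f$, put $f_z=\operatorname{Re}f+z\operatorname{Im}f$. The set of
$z\in\mathbb C$ with $f_z\in\cU$ is open and convex, and contains $0$ and $i$.
Both sides of \eqref{eq:cone} are holomorphic there and agree for real $z$. So
\eqref{eq:cone} holds for $f=f_i$ as well. The circle $\partial\Sigma$ has
length at most $2\pi\delta$. By \eqref{eq:kernel} and \eqref{eq:radial}, the
right-hand side of \eqref{eq:cone} is at most
$C\delta\int_0^1(\delta+1-s)^{-2}ds\le C$. This proves \eqref{eq:cancel}.

For \eqref{eq:privalov}, compare the integrals in \eqref{eq:C} at $x$ and
$x'$, and take $\delta=2|x-x'|$. The region $|x-y|\le\delta$ contributes
$O(\delta^\alpha[h]_\alpha)$ to each. The difference of the contributions of
$\Sigma$ is
\begin{multline*}
\int_\Sigma\big(\cE(x,y)-\cE(x',y)\big)N(y)\big(h(y)-h(x')\big)\,d\sigma(y)\\
+\Big(\int_\Sigma\cE(x,y)N(y)\,d\sigma(y)\Big)\big(h(x')-h(x)\big).
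\end{multline*}
By \eqref{eq:kernel}, used along the segment from $x$ to $x'$, the first
integrand is $O(\delta[h]_\alpha|x-y|^{\alpha-3})$. Its integral is thus
$O(\delta^\alpha[h]_\alpha)$. The second term obeys the same bound, by
\eqref{eq:cancel}.
\end{proof}

\subsection{The main bound}

For $0<\tau\le1$, set
\[
\|f\|_\tau=\|f\|_{\Lip}+\tau\|f\|_{C^{3,\alpha}}.
\]
All constants below are independent of $\tau$.

\begin{prop}\label{prop:bound}
If $f$ is complex-valued and $\|f\|_\tau<\varepsilon_0$, then
$\tau\|F(f)\|_{C^\alpha}\lesssim1$.
\end{prop}

\begin{proof}
Define $\lambda\ge1$ by $\lambda^{2+\alpha}=1/\tau$, and let
$|u|_\lambda=\|u\|_{L^\infty}+\lambda^{-\alpha}[u]_\alpha$. This norm
satisfies $|uv|_\lambda\lesssim|u|_\lambda|v|_\lambda$. It suffices to show
that $|F(f)|_\lambda\lesssim\lambda^2$. Write $h=N^{-1}\omega$.

\medskip
\textbf{Step 1. Local terms.} We have $|f|_\lambda\lesssim1$, and
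\eqref{eq:interp} applied to $\grad f$ gives
$|\grad^jf|_\lambda\lesssim\lambda^{j-1}$ for $j=1,2,3$. In particular,
$|\Psi(x,f,\grad f)|_\lambda\lesssim1$ for each fixed smooth function $\Psi$.
The quantities $N$, $N^{-1}$, $\nu$ and $\grad Z$ have this form.

By \eqref{eq:K} and the chain rule, $\Omega$ is a linear combination of $1$
and the entries of $\grad^2f$, with coefficients of the same form. By
\eqref{eq:omega}, $h$ is then such a combination of $1$ and the entries of
$\grad^2f$, $\grad^2f\otimes\grad^2f$ and $\grad^3f$. Hence
\begin{equation}\label{eq:local}
|N|_\lambda\lesssim1,\qquad\|\Omega\|_{L^\infty}\lesssim\lambda,\qquad
\|h\|_{L^\infty}\lesssim\lambda^2,\qquad[h]_\alpha\lesssim\lambda^{2+\alpha}.
\end{equation}

\textbf{Step 2. The supremum of the Cauchy integral.} Fix $x$ and let
$\Sigma=\Sigma_{1/\lambda}(x)$. The part of the integral in \eqref{eq:C}
outside $\Sigma$ is $O(\lambda^{-\alpha}[h]_\alpha)$. On $\Sigma$, the term
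containing $h(x)$ is $O(\|h\|_{L^\infty})$ by \eqref{eq:cancel}. Since
$Nh=\omega$, this leaves
\[
\cC_f[h](x)=\int_\Sigma\cE(x,y)\omega(y)\,d\sigma(y)+O(\lambda^2).
\]
The tangent field $\grad Z_j\wedge y$ is a rotated gradient, so it is
divergence free. Therefore
\[
\omega_j=(y\wedge\grad\Omega)\cdot\grad Z_j
=\dv\big(\Omega\,\grad Z_j\wedge y\big).
\]
We integrate by parts on $\Sigma$ and use \eqref{eq:kernel}:
\[
\Big|\int_\Sigma\cE(x,y)\omega(y)\,d\sigma(y)\Big|
\lesssim\|\Omega\|_{L^\infty}\Big(\int_{\partial\Sigma}\frac{|dy|}{|x-y|^2}
+\int_\Sigma\frac{d\sigma(y)}{|x-y|^3}\Big)
\lesssim\lambda\|\Omega\|_{L^\infty}\lesssim\lambda^2.
\]

Thus $\|\cC_f[h]\|_{L^\infty}\lesssim\lambda^2$. With \eqref{eq:privalov} and
\eqref{eq:local}, this gives $|\cC_f[h]|_\lambda\lesssim\lambda^2$. The claim
now follows from \eqref{eq:FC} and $|N|_\lambda\lesssim1$.
\end{proof}

\subsection{Quadratic and difference estimates}

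For real $f\in\cU$, let $\cQ(f)=F(f)-\cL[f]$. This function has mean zero,
because $F(f)$, $\cA f$ and $\cB f$ do.

\begin{prop}\label{prop:Q}
Let $f,g\in C^{3,\alpha}$ be real.
\begin{enumerate}
\item[(a)] If $\|f\|_\tau,\|g\|_\tau\le\varepsilon_0/2$, then
$\tau\|F(f)-F(g)\|_{C^\alpha}\lesssim\|f-g\|_\tau$ and
\[
\tau\|\cQ(f)-\cQ(g)\|_{C^\alpha}\lesssim
\big(\|f\|_\tau+\|g\|_\tau\big)\|f-g\|_\tau.
\]
\item[(b)] If $\|f\|_{\Lip}\le\varepsilon_0/4$, then
$\|\cQ(f)\|_{C^\alpha}\lesssim\|f\|_{\Lip}\|f\|_{C^{3,\alpha}}$.
\item[(c)] On each set
$\{f:\|f\|_{\Lip}\le\varepsilon_0/4,\ \|f\|_{C^{3,\alpha}}\le M\}$, the maps
$F$ and $\cQ$ are continuous from the topology of $L^2$ to that of
$C^{\alpha/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Lambda$ be one of the functionals $v\mapsto v(x)$ or
$v\mapsto(v(x)-v(x'))/|x-x'|^\alpha$. Consider $\Phi(u)=\tau\Lambda F(u)$ on
the ball $\|u\|_\tau<\varepsilon_0$ in the complex span of $f$ and $g$.

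For fixed $x\ne y$, the quantities $\cE(x,y)$, $N(y)$ and
$h(y)=N^{-1}\omega(y)$ depend holomorphically on $u$. By \eqref{eq:local}, the
integrand in \eqref{eq:C} is at most $C\tau^{-1}|x-y|^{\alpha-2}$ on the whole
ball. So $\Phi$ is a holomorphic function of at most two complex variables. By
Proposition~\ref{prop:bound}, $|\Phi|\lesssim1$. Cauchy's inequalities give
\[
|\Phi'(u)[v]|\lesssim\|v\|_\tau,\qquad
|\Phi''(u)[v,w]|\lesssim\|v\|_\tau\|w\|_\tau
\qquad\text{for }\|u\|_\tau\le\varepsilon_0/2.
\]
By Proposition~\ref{prop:lin}, $\Phi'(0)[f-g]=\tau\Lambda\cL[f-g]$. Hence
\[
\tau\Lambda\big(\cQ(f)-\cQ(g)\big)
=\int_0^1\big(\Phi'(g+s(f-g))-\Phi'(0)\big)[f-g]\,ds.
\]
The bounds on $\Phi'$ and $\Phi''$ are uniform in $\Lambda$, and they give the
two estimates in (a).

For (b), assume $f\neq0$ and take $g=0$ and
$\tau=\|f\|_{\Lip}/\|f\|_{C^{3,\alpha}}$ in (a).

For (c), recall that $\varepsilon_0$ does not depend on $\alpha$. Apply (a)
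with exponent $\alpha/2$ and $\tau$ small. It shows that $F$ and $\cQ$ are
Lipschitz from $C^{3,\alpha/2}$ to $C^{\alpha/2}$ on the given set. That set
is compact in $C^{3,\alpha/2}$, so the topologies of $L^2$ and
$C^{3,\alpha/2}$ agree on it.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

For $f\in X_\gamma$, write $\|f\|_*=\sup_{t>0}\|f(t)\|_{\Lip}$. Suppose that
$\|f\|_*\le\varepsilon_0/4$. By Proposition~\ref{prop:Q}(c), $F(f)$ and
$\cQ(f)$ are strongly measurable in time. By Proposition~\ref{prop:Q}(b),
\begin{equation}\label{eq:QX}
\|\cQ(f)\|_{Y_\gamma}\lesssim\|f\|_*\|f\|_{X_\gamma}.
\end{equation}
Proposition~\ref{prop:spectral} gives $F(f)=-\cA f+\beta\cB f+\cQ(f)$, and
each term is integrable in time with values in $L^2$.

We project the identity $f(t)=f_0+\int_0^tF(f(s))\,ds$ onto each $\cH_\ell$,
where $\cA$ is the scalar $a_\ell$. Variation of constants shows that $f$ is a
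solution with datum $f_0$ if and only if
$f=e^{-t\cA}f_0+\cI(\beta\cB f+\cQ(f))$. By Proposition~\ref{prop:gravity},
this says that $f$ is a fixed point of
\[
\Xi(f)=(I-\beta\cI\cB)^{-1}\big(e^{-t\cA}f_0+\cI\cQ(f)\big).
\]

\begin{prop}\label{prop:fixed}
There are $C_*\ge1$ and $\varepsilon>0$, depending only on $\alpha$ and
$|\beta|$, such that $C_*\varepsilon\le\varepsilon_0/4$ and the following
holds. If $f_0$ has mean zero and $\|f_0\|_{\Lip}<\varepsilon$, then $\Xi$ has
exactly one fixed point $f\in X_\gamma$ with $\|f\|_*\le C_*\varepsilon$. It
satisfies $\|f\|_{X_\gamma}\le C_*\|f_0\|_{\Lip}$.
\end{prop}

\begin{proof}
Let $\|f\|_{X_\gamma},\|g\|_{X_\gamma}\le\varepsilon_0/4$. At time $t$ choose
$\tau=\min(1,t)^\theta$, so that $\|u(t)\|_\tau\le e^{-t/2}\|u\|_{X_\gamma}$
for all $u\in X_\gamma$. Since $t^\theta e^{-t/2}\lesssim\tau$,
Proposition~\ref{prop:Q}(a) gives
\[
\|\cQ(f)-\cQ(g)\|_{Y_\gamma}\lesssim
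\big(\|f\|_{X_\gamma}+\|g\|_{X_\gamma}\big)\|f-g\|_{X_\gamma}.
\]
Combine this and \eqref{eq:QX} with Lemma~\ref{lem:duhamel} and
Proposition~\ref{prop:gravity}. We obtain $C_1=C_1(\alpha,|\beta|)\ge1$ such
that
\begin{align}
\|\Xi(f)-\Xi(g)\|_{X_\gamma}
&\le C_1\big(\|f\|_{X_\gamma}+\|g\|_{X_\gamma}\big)\|f-g\|_{X_\gamma},
\label{eq:contract}\\
\|\Xi(f)\|_{X_\gamma}
&\le C_1\|f_0\|_{\Lip}+C_1\|f\|_*\|f\|_{X_\gamma}.\label{eq:self}
\end{align}
The second inequality requires only $f\in X_\gamma$ and
$\|f\|_*\le\varepsilon_0/4$.

Set $\varepsilon_1=\min\{\varepsilon_0/4,1/(4C_1)\}$, $C_*=2C_1$ and
$\varepsilon=\varepsilon_1/C_*$. By \eqref{eq:self}, $\Xi$ maps the closed
ball of radius $\varepsilon_1$ in $X_\gamma$ into itself. By
\eqref{eq:contract}, it has Lipschitz constant at most $1/2$ there. So it has
exactly one fixed point in this ball.

Now let $f\in X_\gamma$ be any fixed point with $\|f\|_*\le\varepsilon_1$. The
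last term of \eqref{eq:self} is at most $\frac14\|f\|_{X_\gamma}$ and can be
absorbed. Hence $\|f\|_{X_\gamma}\le C_*\|f_0\|_{\Lip}\le\varepsilon_1$, and
$f$ is the fixed point already found.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:fixed} gives existence, uniqueness and
\eqref{eq:mainbound} in the rescaled time variable. By the integrated
equation, $f$ is continuous from $[0,\infty)$ to $L^2$ once we set $f(0)=f_0$.
Since $f(t)$ is bounded in $\Lip$, compactness upgrades the convergence at
$t=0$ to convergence in every $C^\eta$, $\eta<1$, and to weak-$*$ convergence
in $\Lip$.

By Proposition~\ref{prop:Q}(c), $t\mapsto F(f(t))$ is continuous from
$(0,\infty)$ to $C^{\alpha/2}$. Thus $f$ is continuously differentiable in
time for $t>0$, and the equation holds pointwise. Finally, replacing $t$ by
$A_\sigma t/R^3$ restores the original time variable and gives
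$\gamma=A_\sigma/(2R^3)$.
\end{proof}

\end{document}
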